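\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\D{{\cal D}}
\def\H{{\cal H}}
\def\O{{\cal O}}
\def\R{{\cal R}}
\def\RR{{\bf R}}
\def\Vp{\overline{V}_+}
\def\pr{{\rm pr}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\statement}[2]{\bigskip\noindent{\bf #1:}~~{\em #2}\par\smallskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}~~}
\newcommand{\done}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{Locality and the Spectral Type of the Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Borchers and Buchholz, the energy-momentum spectrum of a local
quantum field theory is a Lorentz invariant set in every sector of positive
energy, even when the Lorentz group is not implemented there.  We study the
spectral measure under the same hypotheses, in $d\geq 3$ spacetime dimensions.
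A continuation theorem for two commuting positive operators leads to decay
estimates in timelike directions.  These show that, apart from vacuum vectors,
the Hamiltonian of every sector has purely absolutely continuous spectrum, of
Lebesgue type and infinite multiplicity on a half-line.  More generally, there is
a representation of the Poincar\'e group whose restriction to each hyperplane of
translations is unitarily equivalent to that of the given translation group.  We
also show that a smooth dispersion surface, isolated or not, must lie in a mass
shell.
\end{abstract}

\section{Introduction}

A superselection sector in the theory of local observables is described by the
following data.  To each bounded open region $\O$ of $d$-dimensional Minkowski
space there corresponds a unital $*$-algebra $\A(\O)$ of bounded operators on a
Hilbert space $\H$.  These algebras increase with the region, commute at
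spacelike separation, and together generate a factor $\R$.  There is a strongly
continuous unitary representation of the translations,
\[
U(x)=e^{ix\cdot P}=\int e^{ix\cdot k}E(dk),\qquad
U(x)\A(\O)U(-x)=\A(\O+x),
\]
whose spectrum $\Sigma$ lies in the closed forward light cone $\Vp$.  We take
$d\geq 3$ throughout.  If $U$ extends to a unitary representation of the
Poincar\'e group, then on the orthogonal complement of the vacuum subspace
$E(\{0\})\H$ it has the following properties:\\
(a) the spectrum is a Lorentz invariant set;\\
(b) the joint spectral measure of the spatial momenta is absolutely continuous;\\
(c) the Hamiltonian has Lebesgue spectrum, of infinite multiplicity, on a
half-line $[m,\infty)$;\\
(d) a smooth hypersurface can carry spectral weight only where it is tangent to
the mass shells.\\
The absolute continuity in (b) and (c) goes back to Araki \cite{Ar} and Maison
\cite{Ma}.  Kruse has recently derived it from Mourre estimates, with the boosts
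as conjugate operators \cite{Kr}.

These arguments are not available in the electrically charged sectors of quantum
electrodynamics, where Lorentz symmetry is broken \cite{FMS,Bu1}.  One must then
ask how much follows from locality alone.  Borchers and Buchholz proved that,
for a suitable normalization of $U$, the lower boundary of $\Sigma$ is Lorentz
invariant \cite{BB}, and Borchers went on to prove (a) in full \cite{Bo2,Bo4}.
Property (b) can be obtained from the decay of commutators in spacelike
directions; see \cite{BF} for massive one-particle states, and the harmonic
analysis of \cite{Bu2}.  When there is a vacuum vector cyclic for the wedge
algebras, the modular groups serve as boosts, by Borchers' commutation relations
\cite{Bo3}.  A charged sector has no such vector, however, and commutators need
not vanish at timelike separation.  As far as we know, (c) and (d) have remained
open for general sectors, and so has the absence of singular continuous spectrum
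for the Hamiltonian.  They do not follow from (a) and (b).  Indeed, Lebesgue
measure on $\Vp$ plus Lebesgue measure on the disc $k_0=1$, $|\vec k|<1$
satisfies (a), and (b) in every Lorentz frame, yet it gives the energy an
eigenvalue.  Spreading the height of the disc over a Cantor set gives singular
continuous spectrum.

We prove here that (c) and (d) hold in every sector.  No mass gap, phase space
condition, duality or additivity is assumed, and the Lorentz group need not act
even on the algebras.  In fact we determine, up to unitary equivalence, the
restriction of $U$ to every proper subspace of $\RR^d$, and find that it is the
restriction of one fixed representation of the Poincar\'e group.  The
intertwining operator depends on the subspace.  We do not prove that a single one
will serve for all of $\RR^d$.

The place of the vacuum is taken by vectors on which one lightlike component of
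$P$ is small.  Such vectors exist in every sector, though they may have very
large energy, and local operators generate a dense set from them.  The use of
locality in matrix elements between vectors of restricted momentum is due to
\cite{BB}.  What we add is an estimate for these matrix elements in timelike
directions, which controls the spectral measure and not only its support.

Section 2 contains the underlying statement about unitary groups, and Section 3
converts it into an estimate for Gaussian wave packets.  Section 4 derives
absolute continuity and property (d).  Section 5 treats multiplicities and
assembles the main result, Theorem 9.

\section{Analytic Continuation}

We continue a matrix element in the logarithms of two variables and apply the
three-line theorem.  This technique occurs in the proofs of the modular
commutation relations by Borchers \cite{Bo3} and, for abstract unitary groups,
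by Davidson \cite{Da}.  The passage from two strips to their convex hull is the
Malgrange--Zerner argument \cite{Ep}.  We state the conclusion for a family of
approximants, which avoids all questions of boundary values.

\statement{Theorem 1}{Let $P_+$ and $P_-$ be strongly commuting positive
self-adjoint operators, let $T(a,b)=e^{i(aP_++bP_-)}$, and let $Q$ be the spectral
projection of $P_+$ for $[0,\delta]$.  Let $X,Y$ be contractions such that $Y$
commutes with $T(a,b)XT(-a,-b)$ whenever $a\geq 0\geq b$.  For unit vectors
$\phi,\psi\in Q\H$ put
\[
F(a,b)=\ip{\phi}{YT(a,b)X\psi},\qquad \Im a\geq 0,\ \Im b\geq 0 .
\]
Then there are functions $F_\epsilon$, $\epsilon>0$, holomorphic for $\Re a>0$,
$\Im b>0$, such that:\\
(a) $F_\epsilon(a,b)\to F(a,b)$ as $\epsilon\to 0$, for $a>0$ and $\Im b>0$;\\
(b) $|F_\epsilon(a,b)|\leq e^{2\delta|\Im a|}$ whenever $-\arg b\leq\arg a\leq 0$.}

\proofof{Theorem 1}For $a\geq 0\geq b$ the commutation hypothesis gives
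\begin{equation}
F(a,b)=\ip{\phi}{T(a,b)\,X\,T(-a,-b)\,Y\,T(a,b)\psi}.
\end{equation}
Keep $b$ real.  The middle factor $T(-a,-b)$ extends to a contraction for
$\Im a\leq 0$.  The outer factors act on the range of $Q$, where they are entire
in $a$ with norm at most $e^{\delta|\Im a|}$.  So the restriction of $F(\cdot,b)$
to $a>0$ has an extension which is continuous for $\Im a\leq 0$, holomorphic for
$\Im a<0$, and bounded by $e^{2\delta|\Im a|}$.

For real $z,w$ put $u(z,w)=\exp(-2i\delta e^z)F(e^z,-e^w)$.  For real $w$ this
extends holomorphically to the strip $-\pi\leq\Im z\leq 0$, by what we have just
shown.  For real $z$ it extends to $-\pi\leq\Im w\leq 0$, since $P_-$ is
positive.  Both extensions are jointly continuous and bounded by $1$.  Define
\[
u_\epsilon(z,w)=\frac1{\pi\epsilon}\int_{\RR^2}u(z',w')\,
e^{-((z-z')^2+(w-w')^2)/\epsilon}\,dz'\,dw' .
\]
This function is entire, and bounded when $\Im z$ and $\Im w$ are bounded.
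Suppose one variable is real and the other lies in its strip.  A shift of contour
shows that $u_\epsilon(z,w)$ is then a Gaussian average of $u$ over
$(z,w)+\RR^2$.  At such points, therefore, $|u_\epsilon|\leq 1$ and
$u_\epsilon\to u$.

Now let $z_0,w_0$ be real and $0<\gamma\leq\pi$.  The function
$u_\epsilon(z_0+\zeta,w_0-i\gamma-\zeta)$ is bounded by $1$ on the lines
$\Im\zeta=0$ and $\Im\zeta=-\gamma$, and hence between them.  Thus
$|u_\epsilon|\leq 1$ whenever $\Im z\leq 0$, $\Im w\leq 0$ and
$\Im z+\Im w\geq-\pi$.  Since $\arg(-b)=\arg b-\pi$, the functions
$F_\epsilon(a,b)=e^{2i\delta a}u_\epsilon(\log a,\log(-b))$ satisfy (a) and (b).
\done

The second variable may thus be raised in order to lower the first, and the
resulting growth involves only $\delta$.  No upper bound on $P_-$ is needed.

\section{Wave Packets}

We return to the setting of the introduction.  The product $x\cdot k$ has
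signature $(+,-,\dots,-)$, and $|x|$ is the Euclidean norm in a fixed frame.  An
operator is called local if it belongs to some $\A(\O)$, and
$A(x)=U(x)AU(-x)$.  We use the following known result to fix the normalization of
$U$.

\statement{Theorem A {\rm (Borchers \cite{Bo1,Bo2,Bo4}, Borchers and Buchholz
\cite{BB})}}{In any sector, the group $U$ implementing the translations may be
chosen so that $U(x)\in\R$ for all $x$, and so that its spectrum is a subset of
$\Vp$ invariant under the proper orthochronous Lorentz group.}

From now on $U$ is so chosen.  If $\R$ is irreducible, this only adds a constant
vector to $P$.

Let $l$ be a future lightlike vector and $\delta>0$.  Write $Q$ for the spectral
projection of $l\cdot P$ for $[0,\delta]$, and $\D$ for the linear span of the
vectors $A\phi$ with $A$ local and $\phi\in Q\H$.  Then {\em $\D$ is dense in
$\H$}.  For $\Sigma$ is Lorentz invariant, so that $l\cdot k$ takes arbitrarily
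small values on it, and $Q\neq 0$.  Since $Q\in\R$, the closure of $\D$ is
invariant under $\R'$ as well as $\R$, and $\R$ is a factor.

Let $p\in\Vp$ satisfy $p\cdot l>0$.  We call a vector $n$ {\em admissible} for
$(l,p)$ if there is a future lightlike $l'$ with $l\cdot l'=1$ such that
\begin{equation}\label{adm}
(n\cdot l')(p\cdot l)>\max(n\cdot l,0)\,(p\cdot l').
\end{equation}

\statement{Proposition 2}{Let $p\in\Vp$, and let $L$ be a linear subspace of
$\RR^d$ not containing $p$.  Then there is a future lightlike $l$ with
$p\cdot l>0$ such that, for every nonzero $n\in L$, either $n$ or $-n$ is
admissible for $(l,p)$.}

\proofof{Proposition 2}We may enlarge $L$ to a hyperplane not containing $p$.

Suppose first that $L$ is spacelike, and take any $l$ with $p\cdot l>0$.  Given
$n\in L\setminus\{0\}$, choose its sign so that $n\cdot l\leq 0$.  Since $n$ is
spacelike, there is a future lightlike $l'$ with $n\cdot l'>0$.  It is not a
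multiple of $l$, so we may normalize it by $l\cdot l'=1$, and (\ref{adm}) holds.

Otherwise $L$ contains a future lightlike vector $l$.  As $p$ is not a multiple of
$l$, we have $p\cdot l>0$.  Fix one $l'_0$ with $l\cdot l'_0=1$.  The possible
choices of $l'$ are $l'(v)=l'_0+v-\frac12(v\cdot v)l$, with $v$ orthogonal to
$l$ and $l'_0$, and they span $\RR^d$.  If $n\cdot l=0$, then $n\cdot l'\neq 0$
for some $l'$, and (\ref{adm}) holds for $n$ or $-n$.  In the remaining case we
may suppose $n\cdot l>0$.  Then (\ref{adm}) reads $y\cdot l'>0$, where
$y=(p\cdot l)n-(n\cdot l)p$.  This vector is orthogonal to $l$, and is not a
multiple of $l$ because $p\notin L$.  So $y\cdot l'(v)$ is a nonconstant affine
function of $v$, and takes positive values.
\done

For $s>0$ and $q\in\RR^d$ let $g_{s,q}(k)=e^{-s|k-q|^2/2}$.  The next theorem is
the basic estimate.  It matters later that only the constant $C$ depends on the
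local operators.

\statement{Theorem 3}{Let $p\in\Vp$, and let $L$ be a linear subspace not
containing $p$.  Then there are a future lightlike vector $l$, numbers
$\delta,c>0$, an open ball $N$ about $p$, and an open cone
$\Gamma\supset L\setminus\{0\}$ with the following property.  For any local $A,B$
there is a constant $C$ such that
\begin{equation}\label{main}
\|QB\,g_{s,q}(P)U(x)AQ\|\leq C\exp\bigl(-c\min(s,|x|^2/s)\bigr)
\end{equation}
for all $s>0$, $q\in N$ and $x\in\Gamma$.}

\proofof{Theorem 3}Take $l$ from Proposition 2, and assume
$\|A\|,\|B\|\leq 1$.  Taking adjoints exchanges $x$ and $-x$, and the estimate
persists when $\delta$ is decreased.  By compactness of the unit sphere of $L$, it
is therefore enough to treat $x=tn$, where $t>0$ and $n$ is a unit vector near a
single admissible unit vector $n_0$.  Put $r=\min(s,t^2/s)$, and note that
$r\leq t$.

Let $l'$ satisfy (\ref{adm}) for $n_0$.  We use coordinates
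$x=al+bl'+x_\perp$, where $a=x\cdot l'$ and $b=x\cdot l$.  By (\ref{adm}) we have
$n_0\cdot l'>0$, and there is a $\kappa>0$ with
\[
n_0\cdot l<\kappa\,n_0\cdot l',\qquad \kappa\,p\cdot l'<p\cdot l .
\]
Choose $\delta,\gamma>0$ and $N$ so that
\begin{equation}\label{gain}
q\cdot l-\kappa\,q\cdot l'\geq 2\delta+2\gamma\qquad(q\in N).
\end{equation}
Choose $\rho>0$ so that $a>0$ and $b<\kappa a$ on the ball $|x-n_0|\leq 4\rho$,
and let $|n-n_0|\leq\rho$.  None of these choices involves $A$ or $B$.

If $x_0$ is a large positive multiple of $l-l'$, then by locality $B$ commutes
with $A(x_0+x)$ whenever $a\geq 0\geq b$, whatever $x_\perp$ may be.  For bounded
$t$ the estimate is trivial, so we assume $|x_0|\leq\rho t$.  For unit vectors
$\phi,\psi\in Q\H$ let $G(x)=\ip{\phi}{BU(x)A\psi}$.  For each fixed $x_\perp$,
\[
(a,b)\mapsto G(x_0+al+bl'+x_\perp)
\]
is a function $F$ as in Theorem 1.  Here $P_+=l\cdot P$, $P_-=l'\cdot P$, $Y=B$,
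$X=A(x_0+x_\perp)$, and $\psi$ is replaced by $U(x_0+x_\perp)\psi$.  We must
estimate
\begin{equation}\label{gauss}
I=\ip{\phi}{Bg_{s,q}(P)U(tn)A\psi}
=(2\pi s)^{-d/2}\int e^{-|y|^2/2s}e^{-iq\cdot y}G(tn+y)\,dy .
\end{equation}

Let $0<h\leq t$.  Let $\theta(y)$ equal $1$ for $|y|\leq\rho t$, vanish for
$|y|\geq 2\rho t$, and be linear in $|y|$ in between.  We move the integration to
the contour $y+i\eta(y)$, where
\[
\eta(y)=h\bigl(\kappa l'-\theta(y)l\bigr).
\]
The shift by $i\kappa hl'$ is allowed by the spectrum condition.  After making it,
fix $b$ and $x_\perp$, and consider the segment of the $a$-integration on which
$|y|\leq 2\rho t$.  On this segment $tn+y-x_0$ lies in $t$ times the ball
$|x-n_0|\leq 4\rho$.  Its coordinates $a_1,b_1$ therefore satisfy $a_1>0$ and
$b_1<\kappa a_1$, and consequently
\[
-\arg(a_1-ih\theta)\leq\arctan(h/a_1)\leq\arg(b_1+i\kappa h).
\]
On the segment we replace $F$ by $F_\epsilon$, deform the path by Cauchy's theorem
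with its endpoints fixed, estimate by Theorem 1(b), and let $\epsilon\to 0$.  Off
the segment we use $|F|\leq 1$.  The length element of the deformed path is
bounded by a constant, since $h|\nabla\theta|\leq 1/\rho$.  Integrating over the
remaining variables, we obtain
\[
|I|\leq C_1(2\pi s)^{-d/2}\int
\exp\Bigl(-\frac{|y|^2}{2s}+\frac{|\eta(y)|^2}{2s}
+q\cdot\eta(y)+2\delta h\theta(y)\Bigr)dy .
\]
Here $C_1$, like $C_2$ below, is independent of $A,B,s,t,h,q$ and $n$.

Take $h=\tau r$ with $0<\tau\leq 1$.  Since $r\leq s$, we have
$|\eta|^2/2s\leq C_2\tau^2r$.  The sum $q\cdot\eta+2\delta h\theta$ is at most
$C_2\tau r$ everywhere, and by (\ref{gain}) it is at most $-2\gamma\tau r$ for
$|y|\leq\rho t$.  The normalized Gaussian gives the region $|y|\geq\rho t$ a mass
at most $2^{d/2}e^{-\rho^2t^2/4s}\leq 2^{d/2}e^{-\rho^2r/4}$.  Hence
\[
|I|\leq C_1e^{C_2\tau^2r}
\bigl(e^{-2\gamma\tau r}+2^{d/2}e^{C_2\tau r-\rho^2r/4}\bigr).
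\]
For a small fixed $\tau$ this is (\ref{main}).
\done

For $\psi\in\D$ write $\nu_\psi=\ip{\psi}{E(\cdot)\psi}$.  By linearity the bound
(\ref{main}) applies to $\ip{\psi'}{g_{s,q}(P)U(x)\psi}$ for all
$\psi,\psi'\in\D$, with $C$ depending on these vectors.  We shall also need it
with a fixed cutoff in place of the Gaussian.

\statement{Proposition 4}{With the notation of Theorem 3, let $j\geq 1$ and
$\chi\in C_0^\infty(N)$.  Then
\[
\|QB\chi(P)U(x)AQ\|\leq C\|\chi\|_{C^{2j+d+1}}(1+|x|)^{-j}\qquad(x\in L),
\]
where $C$ depends on $A$, $B$ and $j$, but not on $\chi$.}

\proofof{Proposition 4}Let $s=|x|\geq 1$, and put
\[
\chi_s=\sum_{i<j}\frac1{i!}\Bigl(-\frac{\nabla^2}{2s}\Bigr)^i\chi,\qquad
\tilde\chi_s=(s/2\pi)^{d/2}\int\chi_s(q)\,g_{s,q}\,dq ,
\]
where $\nabla^2$ is the Euclidean Laplacian.  The Fourier transform of
$\chi-\tilde\chi_s$ at $\xi$ is that of $\chi$ multiplied by
$1-e^{-u}\sum_{i<j}u^i/i!$, where $u=|\xi|^2/2s$.  This factor lies between $0$
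and $u^j/j!$.  So $\|\chi-\tilde\chi_s\|_\infty\leq Cs^{-j}\|\chi\|_{C^{2j+d+1}}$.
Since $\chi_s$ is supported in $N$, Theorem 3 bounds the contribution of
$\tilde\chi_s$ by $Cs^{d/2}e^{-cs}\|\chi\|_{C^{2j}}$.
\done

\section{Absolute Continuity}

For a subspace $L$, let $\pr:\RR^d\to L^*$ send $k$ to the functional
$x\mapsto x\cdot k$.  The spectral measure of $U|_L$ is $E\circ\pr^{-1}$.  We
give $L^*$ the dual Euclidean norm, so that $\pr$ is a contraction.  If $L$ is the
time axis, then $\pr\,k$ is the energy.

\statement{Theorem 5}{Let $L$ be a nonzero proper subspace of $\RR^d$.  Then
$E(L\setminus\{0\})=0$, and the spectral measure of $U|_L$ is absolutely
continuous on the orthogonal complement of $E(\{0\})\H$.  In particular, the
Hamiltonian has no singular continuous spectrum, and no eigenvectors other than
vacuum vectors.}

\proofof{Theorem 5}Let $Z\subset L^*$ be a Borel set of Lebesgue measure zero, and
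let $p\in\Vp\setminus L$.  Take $N$ and $\D$ as in Theorem 3, and a nonnegative
$\chi\in C_0^\infty(N)$ equal to $1$ near $p$.  For $\psi\in\D$, the image of
$\chi\nu_\psi$ under $\pr$ has the Fourier transform
$\ip{\psi}{\chi(P)U(x)\psi}$, $x\in L$.  By Proposition 4 this decreases rapidly,
so that the image measure has a smooth density and vanishes on $Z$.  As $\D$ is
dense, $E$ vanishes on the part of $\pr^{-1}Z$ in a neighborhood of $p$.  Countably
many such neighborhoods cover $\Vp\setminus L$, whence
\begin{equation}\label{offL}
E(\pr^{-1}Z\setminus L)=0 .
\end{equation}

It remains to show that $E(e^\perp\setminus\{0\})=0$ for every $e\neq 0$, since
$L$ lies in such a hyperplane.  Apply (\ref{offL}) to the line $\RR e$ and the set
$Z=\{0\}$.  This gives $E(e^\perp\setminus\RR e)=0$, which is the assertion unless
$e$ is lightlike.  In that case, since $d\geq 3$, the line $\RR e$ lies in
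$e'^\perp$ for some spacelike $e'$, and the case already treated applies.
\done

The restriction on the dimension is necessary for the theorem as stated.  In a
chiral theory in $1+1$ dimensions, one group of lightlike translations acts
trivially.

The same estimate rules out nonrelativistic dispersion laws, even when they are
embedded in the continuum.  Let $H_m=\{k\in\Vp:k\neq 0,\ k\cdot k=m^2\}$ for
$m\geq 0$.  The tangent space of $H_m$ at $p$ is $p^\perp$.

\statement{Theorem 6}{Let $S\subset\RR^d\setminus\{0\}$ be an embedded $C^2$
hypersurface, and let $S_0$ be the set of $p\in S$ at which its tangent space
differs from $p^\perp$.  Then $E(S_0)=0$.  In particular, if $S$ is connected and
$E$ vanishes on no nonempty relatively open subset of $S$, then $S$ lies in a
single $H_m$.}

\proofof{Theorem 6}Let $p_0\in S_0\cap\Vp$.  For $p\in S$ near $p_0$, write the
tangent space as $n(p)^\perp$, with $n(p)$ a continuous field of unit vectors.
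Then $p_0\notin\RR n(p_0)$, and we may apply Theorem 3 to this line.  For $p$ in a
neighborhood $S_1$ of $p_0$ in $S$ we have $p\in N$ and $n(p)\in\Gamma$.  Taking
$x=s^{2/3}n(p)$, we find for $\psi\in\D$, $\nu=\nu_\psi$ and $s\geq 1$ that
\begin{equation}\label{small}
\Bigl|\int g_{s,p}(k)\,e^{is^{2/3}n(p)\cdot(k-p)}\,\nu(dk)\Bigr|
\leq Ce^{-cs^{1/3}} .
\end{equation}

Suppose $\nu(S_1)>0$, and let $B_r$ denote the ball of radius $r$ about $p$.  By
the differentiation theorem for measures (\cite{Mt}, Chapter 2), we can choose
$p\in S_1$ such that, as $r\to 0$,
\[
\nu(B_r\setminus S)=o(\nu(B_r)),\qquad \liminf r^{-d}\nu(B_r)>0 .
\]
The second relation shows that $w(s)=\int g_{s,p}\,d\nu$ is at least a positive
multiple of $s^{-d/2}$ for large $s$.  Since $g_{s,p}$ is an average of the
characteristic functions of the $B_r$, the first shows that the complement of $S$
contributes $o(w(s))$ to $w(s)$.  The region $|k-p|>s^{-2/5}$ contributes
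$O(\exp(-s^{1/5}/2))$.  On the rest of $S$ we have
$|n(p)\cdot(k-p)|\leq Cs^{-4/5}$, so that the phase in (\ref{small}) tends
uniformly to zero there.  The integral in (\ref{small}) is thus $(1+o(1))w(s)$,
which is a contradiction.

So $\nu_\psi(S_1)=0$ for all $\psi\in\D$, and $E(S_1)=0$.  A countable covering
gives $E(S_0)=0$.  Under the last hypothesis the relatively open set $S_0$ must be
empty, so that $k\cdot k$ is constant on $S$, and $S\subset\Sigma$.
\done

\section{Multiplicity}

Absolute continuity leaves open the possibility that the spectral density vanishes
on part of the spectrum.  To exclude this we use the Logvinenko--Sereda theorem,
in the following special case of the form given by Kovrijkine \cite{Ko}.  Let $f$
be a bounded function on a Euclidean space, with Fourier transform supported in
the ball of radius $\sigma$.  Suppose that a measurable set $Z'$ contains at least
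half the volume of every coordinate cube of side $\lambda$.  Then
\begin{equation}\label{LS}
\|f\|_\infty\leq e^{K(1+\lambda\sigma)}\|f\|_{L^\infty(Z')},
\end{equation}
where $K$ depends only on the dimension.

\statement{Theorem 7}{Let $L$ be a nonzero subspace, let $p\in\Sigma\setminus L$,
and let $Z\subset L^*$ be a Borel set having $\pr\,p$ as a point of density.  Then
$E(O\cap\pr^{-1}Z)\neq 0$ for every open neighborhood $O$ of $p$.}

\proofof{Theorem 7}Suppose that $E(O\cap\pr^{-1}Z)=0$.  Take $c$, $N$ and $\D$
from Theorem 3, with $c\leq 1/2$.  Choose $\chi\in C_0^\infty(O\cap N)$ with
$0\leq\chi\leq 1$, equal to $1$ on a ball of radius $\eta_0\leq 1$ about $p$.  For
$0<\eta\leq\eta_0$ let
\[
Z'=Z\cup\{y\in L^*:|y-\pr\,p|\geq\eta\}.
\]
The complement of $Z'$ has measure $o(\eta^{\dim L})$ as $\eta\to 0$.  We may
therefore fix $\eta$ so small that $Z'$ contains half of every cube of side
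$\lambda=c\eta/6K$.

Let $\psi\in\D$.  By Proposition 4, the image of $\chi g_{s,p}\nu_\psi$ under
$\pr$ has a bounded smooth density $f_s\geq 0$; we write $f_0$ for that of
$\chi\nu_\psi$.  Now $f_s=0$ almost everywhere on $Z$, and
$f_s\leq e^{-\eta^2s/2}f_0$ almost everywhere on the rest of $Z'$.  For $s\geq 1$
the Fourier transform $\hat f_s(x)=\ip{\psi}{(\chi g_{s,p})(P)U(x)\psi}$ satisfies
\[
|\hat f_s(x)|\leq Ce^{-c\eta^2s}\quad(|x|\geq\eta s),\qquad
|\hat f_s(x)|\leq Cs^{5d+1}(1+|x|)^{-2d}.
\]
The first bound follows from Theorem 3, since
$(1-\chi)g_{s,p}\leq e^{-\eta_0^2s/2}$.  The second is Proposition 4 with $j=2d$.
Their geometric mean is integrable over $|x|\geq\eta s$ in $L$.  Hence
$f_s=f'_s+f''_s$, where the Fourier transform of $f'_s$ is supported in
$|x|\leq\eta s$, and
\[
\|f''_s\|_\infty\leq Ce^{-c\eta^2s/3},\qquad
\|f'_s\|_{L^\infty(Z')}\leq Ce^{-c\eta^2s/3}.
\]
By (\ref{LS}) with $\sigma=\eta s$, it follows that
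$\|f_s\|_\infty\leq Ce^{-c\eta^2s/6}$.

The $f_s$ are supported in a fixed compact set, so that
$\int\chi g_{s,p}\,d\nu_\psi\leq Ce^{-c\eta^2s/6}$.  Let $B$ be the ball of radius
$\eta\sqrt c/2$ about $p$.  On it $\chi g_{s,p}\geq e^{-c\eta^2s/8}$, and letting
$s\to\infty$ we obtain $\nu_\psi(B)=0$.  The ball does not depend on $\psi$.  Thus
$E(B)=0$, contrary to the assumption that $p\in\Sigma$.
\done

For the rest of the paper we assume that $\H$ is separable, so that ordinary
multiplicity theory applies.  By Theorem A, $\Sigma\setminus\{0\}$ is the union of
the $H_m$ for $m$ in a closed set $M\subset[0,\infty)$.

\statement{Proposition 8}{If $m$ is an isolated point of $M$, then the restriction
of $U$ to $E(H_m)\H$ is a nonzero multiple of the representation by
multiplication on $L^2(H_m)$, taken with the Lorentz invariant measure.}

\proofof{Proposition 8}Let $L$ be the hyperplane $x_0=0$, and use $\vec k$ as a
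coordinate on $H_m$.  By Theorem 5, the restriction of $E$ to $H_m$ is absolutely
continuous in this coordinate.  Fix $p\in H_m$, and take $N$ and $\D$ from Theorem
3.  Choose $\epsilon>0$ so small that the set
\[
|k_0-p_0|\leq 2\epsilon,\qquad|\vec k-\vec p|\leq\epsilon/2
\]
lies in $N$ and meets $\Sigma$ only in $H_m$.  Note that
$|k_0-p_0|\leq|\vec k-\vec p|$ on $H_m$.

For $\psi,\psi'\in\D$ let $f(\vec k)$ be the density of $\ip{\psi'}{E(dk)\psi}$ on
$H_m$.  Take $|\vec q-\vec p|<\epsilon/4$, and integrate the estimate (\ref{main})
over $|q_0-p_0|\leq\epsilon$ with the weight $(s/2\pi)^{1/2}$.  The Gaussian in
$k_0$ is then replaced by a function with values in $[0,1]$.  Up to errors
exponentially small in $s$, this function is $1$ for $|k_0-p_0|\leq\epsilon/2$ and
$0$ for $|k_0-p_0|\geq 2\epsilon$.  The Gaussian in $\vec k$ is exponentially
small for $|\vec k-\vec p|\geq\epsilon/2$.  We conclude that, for some $c'>0$,
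\[
\int_{|\vec k-\vec p|\leq\epsilon/2}f(\vec k)\,
e^{-s|\vec k-\vec q|^2/2}\,e^{-is\vec n\cdot\vec k}\,d\vec k=O(e^{-c's}),
\]
uniformly for $|\vec q-\vec p|<\epsilon/4$ and $1/2\leq|\vec n|\leq 2$.  By the
criterion of Bros and Iagolnitzer (\cite{BI}; \cite{Ho}, Section 9.6), such a
bound implies that $f$ agrees almost everywhere with a real analytic function on
the ball $|\vec k-\vec p|<\epsilon/4$.

Choose a sequence $\psi_i\in\D$ dense in $\H$, and let $f_{ij}$ be the
corresponding densities.  The multiplicity of $E$ at $\vec k$ is, almost
everywhere, the supremum over $J$ of the ranks of the matrices
$(f_{ij}(\vec k))_{i,j\leq J}$.  The rank of an analytic matrix is almost
everywhere constant on a ball.  So the multiplicity is almost everywhere constant
near each point of $H_m$, and hence on the connected set $H_m$.  It is not zero,
because $H_m$ is relatively open in $\Sigma$.
\done

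We can now state the complete result.

\statement{Theorem 9}{Let a sector of a local theory in $d\geq 3$ dimensions be
given on a separable Hilbert space, with its translations $U$ normalized as in
Theorem A.  Then there is a strongly continuous unitary representation $\tilde U$
of the proper orthochronous Poincar\'e group, with the same energy-momentum
spectrum, such that $U|_L$ is unitarily equivalent to $\tilde U|_L$ for every
proper subspace $L\subset\RR^d$.  In particular:\\
(a) for every Lorentz transformation $\Lambda$ in the identity component, the
representations $U(x)$ and $U(\Lambda x)$ of $L$ are unitarily equivalent;\\
(b) if $U$ is nontrivial and $m=\min M$, then on the orthogonal complement of the
vacuum subspace the Hamiltonian is unitarily equivalent to multiplication by the
variable on $L^2([m,\infty))\otimes\ell^2$.}

\proofof{Theorem 9}Let $M_0$ be a countable dense subset of $M$; it contains all
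the isolated points.  Let $\tilde U$ be the direct sum of the trivial
representation on $E(\{0\})\H$ and of the spin zero representations on $L^2(H_m)$,
$m\in M_0$.  We take the latter with the multiplicity given by Proposition 8 if
$m$ is isolated in $M$, and once otherwise.  The spectrum of $\tilde U$ is then
$\Sigma$.

Fix a nonzero proper subspace $L$.  At any point $k\notin L$ the map
\begin{equation}\label{sub}
k\mapsto(k\cdot k,\ \pr\,k)
\end{equation}
is a submersion.  In particular $\pr$ is a submersion on $H_m\setminus L$, and
$H_m\cap L$ has invariant measure zero.  Away from the vacuum subspace, therefore,
$\tilde U|_L$ has absolutely continuous spectral measure.  By Theorem 5 so has
$U|_L$.  It suffices to show that their multiplicity functions $\tilde\mu$ and
$\mu$ agree almost everywhere on $L^*$.

Let $\Phi_y=(\Sigma\setminus L)\cap\pr^{-1}(y)$.  We claim that, for almost every
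$y$,
\begin{equation}\label{count}
\mu(y)\geq\#\Phi_y,\qquad\tilde\mu(y)\geq\#\Phi_y ,
\end{equation}
where the right side may be $\infty$.  Let $O$ run through a countable base of
open balls for $\RR^d\setminus L$.  Let $Z_O$ be a Borel set on which, up to a
null set, the multiplicity function of $U|_L$ on $E(O)\H$ is zero, and off which
it is positive.  Then $E(O\cap\pr^{-1}Z_O)=0$.  By Theorem 7, no point of
$\pr(O\cap\Sigma)$ is a point of density of $Z_O$.  So this multiplicity is
positive at almost every $y\in\pr(O\cap\Sigma)$.  The same is true for $\tilde U$.
Indeed, by (\ref{sub}) each such $y$ lies in one of the countably many open sets
$\pr(O\cap H_m)$, $m\in M_0$, and on each of these the image of the invariant
measure of $O\cap H_m$ has almost everywhere positive density.  Finitely many
points of $\Phi_y$ can be separated by disjoint balls of the base, and
multiplicities add over disjoint balls.  This proves (\ref{count}).

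Let $\Sigma'$ be the union of those $H_m$ for which $m\in M$ is not isolated.  If
$y\in\pr(\Sigma'\setminus L)$, then $\Phi_y$ is infinite, again by (\ref{sub}).
Hence $\mu=\tilde\mu=\infty$ almost everywhere on this $\sigma$-compact set.
Almost everywhere outside it, $\Sigma'$ contributes nothing to either
multiplicity, since $L\setminus\{0\}$ is a null set for both spectral measures.
Only the isolated shells remain, and on these the two representations of the
translations are equivalent by Proposition 8.  Thus $\mu=\tilde\mu$ almost
everywhere.

Statement (a) follows by applying the result to $L$ and $\Lambda L$, since it is
true of $\tilde U$.  For (b), observe that on $L^2(H_{m'})$ the energy has Lebesgue
spectrum of infinite multiplicity on $[m',\infty)$, and that $\inf M_0=m$.
\done

The case $L=\RR^d$ of Theorem 9 is not settled by this argument.  Proposition 8
gives it on the isolated mass shells, and Theorem 6 restricts the embedded ones.
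For the rest of the spectrum, Theorem 3 controls every direction except the one
normal to the mass shell, but as that direction is approached the required
$\delta$ tends to zero and the dense set $\D$ changes.  It remains open whether
the measure class of the mass is always independent of the velocity.

\end{document}
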